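# Higher integrability for porous medium systems of higher order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the highest spatial derivatives of weak solutions to porous medium type systems of order $2k\ge4$ with measurable coefficients are integrable beyond the energy exponent if $\frac{(n-2k)_+}{n+2k}<m<\frac{k-1}{k-2}$. For fourth-order systems this is the whole supercritical range. The lower bound cannot be decreased, and the result extends to doubly nonlinear systems. In contrast to the second-order theory, an upper bound on $m$ is needed in general: for every $m>1$, higher integrability fails for systems of sufficiently high order.

## 1. Introduction

This paper concerns parabolic systems of order $2k\ge4$ modelled on

$$\partial_t v+(-\Delta)^k\big(|v|^{m-1}v\big)=0\quad\text{in }\Omega_T:=\Omega\times(0,T),\tag{1.1}$$

where $\Omega\subset\mathbb R^n$ is open, $m>0$ and $v:\Omega_T\to\mathbb R^N$. For $k=2$ this is the *fourth-order porous medium equation*. One speaks of slow diffusion if $m>1$ and of fast diffusion if $m<1$. There is no maximum principle, and sign changes are typical. We refer to Bernis [4] for the existence theory and to [5, 16] for similarity solutions.

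With $u=|v|^{m-1}v$ and $q=1/m$, system (1.1) belongs to the class of doubly nonlinear systems

$$\partial_t\big(|u|^{q-1}u\big)+(-1)^k\operatorname{div}^k\mathbf A(x,t,u,D^ku)=0,\tag{1.2}$$

where $\mathbf A$ is comparable to $|D^ku|^{p-2}D^ku$ and merely measurable in $(x,t)$. Weak solutions satisfy $D^ku\in L^p_{\rm loc}$. We ask whether they also satisfy $D^ku\in L^{p(1+\varepsilon)}_{\rm loc}$ for some $\varepsilon>0$.

Results of this kind originate in the work of Gehring [17] and, for elliptic systems, of Meyers & Elcrat [24]. Giaquinta & Struwe [20] treated parabolic systems with quadratic growth. Kinnunen & Lewis [22] reached $p\ne2$ by means of intrinsic cylinders. For the second-order porous medium equation, Gianazza & Schwarzacher [18, 19] introduced cylinders that also depend on the size of the solution. Systems were covered in [9] for all $m\ge1$ and in [10] for $\frac{(n-2)_+}{n+2}<m<1$. Doubly nonlinear systems are studied in [8, 11, 26], and subcritical exponents in [7, 23].

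All of these parabolic results concern $k=1$. For $k\ge2$, Bögelein [6] proved higher integrability when $q=1$ and $p>\max\{1,\frac{2n}{n+2k}\}$; see [12] for the boundary version. To our knowledge no such result was available for $k\ge2$ and $q\ne1$.

We show that the answer depends on the order. For $p=2$, higher integrability holds if

$$\frac{(n-2k)_+}{n+2k}<m<\frac{k-1}{k-2},$$

with no upper bound when $k=2$. It fails if $m<\frac{n-2k}{n+2k}$. It also fails, even for bounded solutions and bounded data, if $m>1$ and $k\ge3\lceil\frac m{m-1}\rceil+5$. Thus the order at which the property is lost for slow diffusion systems is comparable to $\frac m{m-1}$.

We now describe the arguments. In energy estimates of order $2k$ one subtracts from $u$ a polynomial $P$ of degree less than $k$. Where $u$ is close to $P$, the time derivative carries the weight $|P|^{q-1}$. For $k=1$ this weight is constant. For $k\ge2$ it is locally integrable for every $P\ne0$ exactly when $(k-1)(1-q)<1$, which is our upper bound on $m$.

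As in [18, 8, 11], our cylinders depend on both the size of $u$ and the level of its derivatives. In those works the scaling parameter is determined implicitly from a space-time mean. We read it off from the central time slice, and we use the energy identity to show that it is stable up to the stopping time. The same identity yields the reverse Hölder inequality, so no gluing lemma is needed.

In the counterexample, $P$ vanishes to high order on a cubic cone close to a hyperplane. The weight then concentrates on the cone and acts as a Dirichlet condition for components that rotate rapidly in time. This allows energy to reach the vertex with almost no loss. Complex-valued solutions with a rotating phase were used by Mooney [25] for linear equations. Recovering the coefficients from a prescribed solution and flux is a device we take from Souček [28].

## 2. Notation and the main results

### 2.1. Notation

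Throughout, $k\ge2$, $p>1$ and $q>0$. We write $\boldsymbol u^q:=|u|^{q-1}u$, and $D^ku\in\mathbb R^{Nn^k}$ is the array of spatial derivatives of order $k$. The mean value of $g$ over a set $E$ is $(g)_E$. The relation $a\simeq b$ means $c^{-1}a\le b\le ca$. We put

$$Q_R(z_o):=B_R(x_o)\times\big(t_o-R^{k(q+1)},t_o+R^{k(q+1)}\big).$$

Let $\mathcal P$ be the space of $\mathbb R^N$-valued polynomials in $x$ of degree less than $k$. We set $\|P\|_B:=\sup_B|P|$ and $\|P\|:=\|P\|_{B_1}$. We fix $\eta\in C^\infty(\mathbb R^n)$ with $\eta>0$ in $B_1$, $\eta=0$ outside $B_1$ and $\int\eta=1$, and put $\eta_{x,r}:=r^{-n}\eta(\frac{\cdot-x}r)$. Finally, let

$$\mathfrak b[u,a]:=\tfrac q{q+1}|u|^{q+1}-\boldsymbol u^q\cdot a+\tfrac1{q+1}|a|^{q+1}.$$

This is a Taylor remainder of $\frac1{q+1}|\cdot|^{q+1}$, and by [8, Lemma 3.4] and [21, Lemma 8.3],

$$\mathfrak b[u,a]\simeq\big(|a|+|u-a|\big)^{q-1}|u-a|^2.\tag{2.1}$$

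### 2.2. Assumptions and statement of the results

Let $\mathbf A$ be a Carathéodory function with values in $\mathbb R^{Nn^k}$ such that

$$\mathbf A(x,t,u,\xi)\cdot\xi\ge\nu|\xi|^p-f^p,\qquad|\mathbf A(x,t,u,\xi)|\le L\big(|\xi|^{p-1}+f^{p-1}\big),\tag{2.2}$$

where $0<\nu\le L$ and $0\le f\in L^p_{\rm loc}(\Omega_T)$. This includes right-hand sides of the form $\operatorname{div}^k(|F|^{p-2}F)$. We abbreviate $\mathbf A(x,t,u,D^ku)$ by $\mathbf A$ and put $e:=|D^ku|^p+f^p$.

**Definition 2.1.** A map $u\in C^0((0,T);L^{q+1}_{\rm loc}(\Omega,\mathbb R^N))\cap L^p_{\rm loc}(0,T;W^{k,p}_{\rm loc}(\Omega,\mathbb R^N))$ is a *weak solution* of (1.2) if

$$\iint_{\Omega_T}\big(\boldsymbol u^q\cdot\partial_t\varphi-\mathbf A\cdot D^k\varphi\big)\,dx\,dt=0\quad\text{for all }\varphi\in C_0^\infty(\Omega_T,\mathbb R^N).\tag{2.3}$$

Our assumptions on the exponents are

$$(k-1)(1-q)<1,\qquad p>p_o:=\begin{cases}\dfrac{n(q+1)}{n+k(q+1)}&\text{if }q\ge1,\\[2mm]\dfrac{2n}{n+2k-(k-1)(1-q)}&\text{if }q<1.\end{cases}\tag{2.4}$$

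In both cases $p_o\ge\frac{n(q+1)}{n+k(q+1)}$, so the following scaling deficit is positive:

$$d:=\frac p{q+1}\ \text{ if }p\ge q+1,\qquad d:=\frac{kp(q+1)}{kp(q+1)-n(q+1-p)}\ \text{ if }p<q+1.$$

**Theorem 2.2.** *Assume (2.2) and (2.4). There are $\varepsilon_*\in(0,1]$ and $c\ge1$, depending only on $n,N,k,p,q,\nu,L$, with the following property. If $u$ is a weak solution of (1.2) and $f\in L^{p(1+\varepsilon)}_{\rm loc}(\Omega_T)$ for some $\varepsilon\in(0,\varepsilon_*]$, then $D^ku\in L^{p(1+\varepsilon)}_{\rm loc}(\Omega_T)$. Moreover, whenever $Q_{2R}=Q_{2R}(z_o)\Subset\Omega_T$,*

$$\big(|D^ku|^{p(1+\varepsilon)}\big)_{Q_R}\le c\,\mathcal E^{\varepsilon d}\big(|D^ku|^p\big)_{Q_{2R}}+c\big(f^{p(1+\varepsilon)}\big)_{Q_{2R}},\tag{2.5}$$

*where*

$$\mathcal E:=1+\Big(\frac{|u|^{q+1}}{R^{k(q+1)}}+\frac{|u|^p}{R^{kp}}+e\Big)_{Q_{2R}}.$$

For $p=2$ and $q=1/m$, condition (2.4) reads $\frac{(n-2k)_+}{n+2k}<m<\frac{k-1}{k-2}$. For $q=1$ it is the range of [6]. The next two theorems address the two ends of the range for $m$.

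**Theorem 2.3.** *Let $m>1$, $q=1/m$, $n\ge4$, $N\ge8$ and*

$$k\ge3\Big\lceil\frac m{m-1}\Big\rceil+5.$$

*There are bounded measurable coefficients $\mathbf a(x,t)$ with $\mathbf a\xi\cdot\xi\ge\nu|\xi|^2$ for some $\nu>0$, a field $F\in L^\infty$, and a bounded continuous weak solution of*

$$\partial_t\boldsymbol u^q+(-1)^k\operatorname{div}^k\big(\mathbf a\,D^ku+F\big)=0\quad\text{in }B_1\times(0,1)$$

*such that $D^ku(\cdot,t)\notin L^{2+\varepsilon}(B_{1/2})$ for every $t$ and every $\varepsilon>0$.*

**Theorem 2.4.** *Let $n>2k$, $0<m<\frac{n-2k}{n+2k}$ and $q=1/m$. The scalar equation $\partial_t\boldsymbol u^q+(-\Delta)^ku=0$ has a weak solution in $(-1,2)^n\times(0,1)$ such that $u(\cdot,t)\notin W^{k,2+\varepsilon}((0,1)^n)$ for every $t$ and every $\varepsilon>0$.*

**Remark 2.5.** For $k=2$ and $p=2$, these results decide every $m>0$ except $m=\frac{n-4}{n+4}$. For $k\ge3$ we do not determine the exact upper threshold for $m$. The example in Theorem 2.3 is vectorial and has variable coefficients. We do not know whether a scalar example exists.

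## 3. Auxiliary material

In Sections 3–6 we assume (2.4). Constants $c$ depend only on $n,N,k,p,q,\nu,L$, and further dependencies are shown by subscripts.

### 3.1. An iteration lemma

**Lemma 3.1** ([21, Lemma 6.1]). *Let $\phi:[a,b]\to[0,\infty)$ be bounded, and suppose that $\phi(r)\le\frac12\phi(s)+A(s-r)^{-\beta}+B$ for $a\le r<s\le b$. Then $\phi(a)\le c_\beta[A(b-a)^{-\beta}+B]$.*

### 3.2. Estimates for polynomials

If $B'\subset B$ are balls of radii $r'\le r$, then

$$\|P\|_B\le c(r/r')^{k-1}\|P\|_{B'}\quad\text{for }P\in\mathcal P.\tag{3.1}$$

Let $P\ne0$. The Remez inequality [15], applied to the largest component of $P$, gives $|B\cap\{|P|\le s\|P\|_B\}|\le cs^{1/(k-1)}|B|$ for $s>0$. Hence

$$\big(|P|^{-\beta}\big)_B\le c_\beta\|P\|_B^{-\beta}\quad\text{for }0\le\beta<\tfrac1{k-1}.\tag{3.2}$$

### 3.3. Sobolev–Poincaré type inequalities

We fix $\sigma$ with $\max\{1,p_o,p-1\}<\sigma<p$ and define $\tilde p>p$ by $\tilde p'=\frac\sigma{p-1}$. We take $\sigma$ so close to $p$ that $\frac1{\tilde p}>\frac1p-\frac1n$.

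Let $\Pi v\in\mathcal P$ be the averaged Taylor polynomial of $v$ on $B_1$. By [13, Chapter 4],

$$|v(x)-\Pi v(x)|\le c\int_{B_1}|x-y|^{k-n}|D^kv(y)|\,dy\quad\text{for a.e. }x\in B_1.\tag{3.3}$$

The next lemma is the only place where the condition $(k-1)(1-q)<1$ is used. Its proof contains an elementary case of Adams' trace inequality [1].

**Lemma 3.2.** *Let $v\in W^{k,\sigma}(B_1,\mathbb R^N)$, $P=\Pi v$ and $h=\|D^kv\|_{L^\sigma(B_1)}$. Then*

$$\|v-P\|_{L^{q+1}(B_1)}\le ch,\qquad\int_{B_1}\mathfrak b[v,P]\,dx\le c(1+\|P\|)^{q-1}\big(h^2+h^{q+1}\big).$$

*Proof.* The first estimate is the Sobolev–Poincaré inequality. By (2.1) it implies the second one if $q\ge1$. It also does so if $q<1$ and $\|P\|\le1$, since then $\mathfrak b[v,P]\le c|v-P|^{q+1}$.

In the remaining case, $\mathfrak b[v,P]\le c\|P\|^{q-1}w|v-P|^2$ with $w:=(|P|/\|P\|)^{q-1}$. Put $\beta:=(k-1)(1-q)<1$. From (3.2) and (3.1) we obtain

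$$(w)_{B_\rho(x)}\le c\rho^{-\beta}\quad\text{for }x\in B_1,\ 0<\rho\le2.$$

Let $g:=|D^kv|\mathbf 1_{B_1}$ and $a:=\min\{\sigma,2\}$. By (3.3),

$$|v-P|(x)\le c\sum_\rho\rho^k(g)_{B_\rho(x)},$$

where $\rho$ runs through $2,1,\frac12,\dots$. Hölder's inequality and Fubini's theorem give

$$\int_{B_1}w\,(g)^2_{B_\rho(x)}\,dx\le c\big(\rho^{-n}\|g\|_{L^a}^a\big)^{\frac2a-1}\int_{B_1}w\,(g^a)_{B_\rho(x)}\,dx\le c\rho^{-\beta-n(\frac2a-1)}h^2.$$

Since $a>p_o$, we have $2k>\beta+n(\frac2a-1)$. Summing the $L^2(w\,dx)$-norms over $\rho$ therefore yields $\int_{B_1}w|v-P|^2\,dx\le ch^2$. ∎

We put $\alpha:=\frac1{k(q+1)}$ and $[v]:=(\int\eta|v|^\alpha\,dx)^{1/\alpha}$.

**Lemma 3.3.** *For $v\in W^{k,p}(B_1,\mathbb R^N)\cap L^{q+1}$, $P\in\mathcal P$ and $\varepsilon>0$,*

$$\|v\|_{W^{k-1,\tilde p}(B_1)}\le\varepsilon\|D^kv\|_{L^p(B_1)}+c_\varepsilon[v],\tag{3.4}$$

$$[v-P]\le c+c(1+\|P\|)^{1-q}\int\eta\,\mathfrak b[v,P]\,dx.\tag{3.5}$$

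*Proof.* If (3.4) failed, there would be $v_i$ of norm one in $W^{k-1,\tilde p}$ with $\|D^kv_i\|_{L^p}\le1/\varepsilon$ and $[v_i]\to0$. By Rellich's theorem a subsequence converges in $W^{k-1,\tilde p}$. The limit has norm one, but it vanishes because $\eta>0$ in $B_1$.

For (3.5), put $w:=(1+|P|)^{q-1}$ and $\tilde v:=(|v-P|-1)_+$. For every $q>0$, (2.1) implies $w\tilde v\le c\,\mathfrak b[v,P]$. By Hölder's inequality,

$$[\tilde v]\le\int\eta w\tilde v\,dx\,\Big(\int\eta w^{-\frac\alpha{1-\alpha}}\,dx\Big)^{\frac{1-\alpha}\alpha}.$$

The last factor is at most $c(1+\|P\|)^{1-q}$. This is immediate if $q\le1$ or $\|P\|\le1$. Otherwise it follows from (3.2), since $\frac{(q-1)\alpha}{1-\alpha}<\frac1{k-1}$. ∎

## 4. An energy identity and intrinsic cylinders

From now on, $u$ is a weak solution of (1.2) under (2.2). In particular $|\mathbf A|\le c\,e^{1/p'}$. The following identity rests on the convexity argument of Alt & Luckhaus [2].

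**Lemma 4.1.** *For $0\le\chi\in C_0^\infty(\Omega)$, $P\in\mathcal P$ and $0<t_1<t_2<T$,*

$$\int\chi\,\mathfrak b[u(t),P]\,dx\,\Big|_{t=t_1}^{t=t_2}=-\int_{t_1}^{t_2}\!\!\int\mathbf A\cdot D^k\big(\chi(u-P)\big)\,dx\,dt.$$

*Proof.* For compactly supported $\varphi\in W^{k,p}\cap L^{q+1}$, (2.3) gives

$$\int\big(\boldsymbol u^q(t+h)-\boldsymbol u^q(t)\big)\cdot\varphi\,dx=-\int_t^{t+h}\!\!\int\mathbf A\cdot D^k\varphi\,dx\,ds.\tag{4.1}$$

As a function of $\boldsymbol u^q$, the quantity $\mathfrak b[u,P]$ is convex with gradient $u-P$. So the increment of $\int\chi\,\mathfrak b[u,P]\,dx$ from $t$ to $t+h$ lies between the values of (4.1) for $\varphi=\chi(u(t)-P)$ and $\varphi=\chi(u(t+h)-P)$. Divide by $h$, integrate over $t\in(t_1,t_2)$ and let $h\downarrow0$. Both bounds converge to the asserted right-hand side. ∎

Fix a level $\lambda>0$. For $z=(x,t)\in\Omega_T$ and $B_r(x)\Subset\Omega$ we define

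$$\theta(z,r):=\Big[(\lambda r^k)^{q+1}+\int\eta_{x,r}|u(\cdot,t)|^{q+1}\Big]^{\frac1{q+1}},\qquad\tau(z,r):=\lambda^{2-p}r^{2k}\theta(z,r)^{q-1},$$

$$Q(z,r):=B_r(x)\times\big(t-\tau(z,r),t+\tau(z,r)\big).$$

The functions $\theta$ and $\tau$ are continuous in $z$. Given $\varepsilon_o\in(0,1)$, we call $Q(z,r)$ *admissible* if

$$Q(z,r)\Subset\Omega_T\quad\text{and}\quad(e)_{Q(z,r)}\le\varepsilon_o\lambda^p.$$

The map

$$(y,s)\mapsto(\lambda r^k)^{-1}u\big(x+ry,\,t+\lambda^{q+1-p}r^{k(q+1)}s\big)\tag{4.2}$$

solves a system of the same type, with $f/\lambda$ in place of $f$. This transformation respects the definitions above. When studying one cylinder, we may therefore assume $z=0$ and $r=\lambda=1$.

**Lemma 4.2.** *There is $c_1=c_1(n,N,k,q)$, and for every $\delta\in(0,1)$ there is $\varepsilon_o\in(0,1)$ depending only on $\delta$ and $n,N,k,p,q,\nu,L$, such that the following holds. If $Q(z,r)$ is admissible, there is $P\in\mathcal P$ with*

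$$c_1^{-1}\theta(z',r')\le\lambda(r')^k+\|P\|_{B_{r'}(x')}\le c_1\theta(z',r')$$

*for all $z'=(x',t')$ and $r'\ge\delta r$ with $B_{r'}(x')\subset B_r(x)$ and $|t'-t|<\tau(z,r)$.*

*Proof.* Normalize by (4.2). Put $\theta_o:=\theta(0,1)\ge1$, $s:=\theta_o^{q-1}$ and $g(t):=(\int_{B_1}e(\cdot,t)\,dx)^{1/p}$. Fix $B':=B_{r'}(x')$ and write $\vartheta(t):=\theta((x',t),r')$, so that $\vartheta\ge\delta^k$.

Lemma 4.1 with $P=0$, and (3.4) rescaled to $B'$, give

$$|(\vartheta^{q+1})'|\le c_\delta g^{p-1}\|u(t)\|_{W^{k,p}(B')}\le c_\delta g^{p-1}(g+\vartheta).$$

Hence $|(\vartheta^q)'|\le c_\delta(g^p+g^{p-1})$. Since $s\le\theta_o^q$, admissibility implies

$$\operatorname*{osc}_{(-s,s)}\vartheta^q\le c_\delta\varepsilon_o^{1/p'}\theta_o^q.\tag{4.3}$$

Choose $t_1\in(-s,s)$ with $g(t_1)^p\le c\varepsilon_o$, and let $P:=\Pi u(t_1)$. Define $\vartheta_P$ like $\vartheta(t_1)$, but with $P$ in place of $u(t_1)$. By equivalence of norms on $\mathcal P$,

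$$\vartheta_P\simeq(r')^k+\|P\|_{B'},$$

with a constant independent of $\delta$. Lemma 3.2 and Minkowski's inequality give $|\vartheta(t_1)-\vartheta_P|\le c_\delta\varepsilon_o^{1/p}$. For small $\varepsilon_o$ this is at most $\frac12\vartheta_P$.

For $B'=B_1$ and small $\varepsilon_o$, these facts and (4.3) yield $\theta_o\le c(1+\|P\|)$. For general $B'$, (3.1) then shows $\theta_o\le c\delta^{-k}\vartheta(t_1)$. After decreasing $\varepsilon_o$ once more, the right-hand side of (4.3) is at most $\frac12\vartheta(t_1)^q$. Thus $\vartheta(t)\simeq\vartheta_P$ for $|t|<s$, with a constant depending only on $q$. ∎

**Lemma 4.3.** *There is $\delta\in(0,\frac12)$, depending only on $n,N,k,q$, such that the following holds with the corresponding $\varepsilon_o$.*

(i) *If $Q(z,r)$ is admissible, then $c^{-1}\tau(z,r)\le\tau(z,\delta r)\le\frac12\tau(z,r)$.*

(ii) *If $Q(z,r)$ and $Q(z',r)$ are admissible and $Q(z,\delta r)\cap Q(z',\delta r)\ne\emptyset$, then $z'\in Q(z,r)$.*

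*Proof.* In this proof $c_2$ is independent of $\delta$. By Lemma 4.2 and (3.1), the ratio $\theta(z,\delta r)/\theta(z,r)$ is bounded below by a multiple of $\delta^k$ and above by a constant. Therefore

$$c_2^{-1}\delta^{k(q+2)}\le\frac{\tau(z,\delta r)}{\tau(z,r)}\le c_2\delta^k.$$

Suppose that $c_2\delta^k\le1$ and $\bar z\in Q(z,\delta r)$. The norms of $P$ on $B_{\delta r}(x)$ and $B_{\delta r}(\bar x)$ are comparable by (3.1). So Lemma 4.2 also gives $c_2^{-1}\le\tau(\bar z,\delta r)/\tau(z,\delta r)\le c_2$.

Fix $\delta<\frac12$ with $c_2(1+c_2^2)\delta^k\le\frac12$. Then (i) holds. In (ii), comparison through a common point $\bar z$ gives $\tau(z',\delta r)\le c_2^2\tau(z,\delta r)$. Hence $|t-t'|<(1+c_2^2)\tau(z,\delta r)<\tau(z,r)$, and $|x-x'|<2\delta r<r$. ∎

The numbers $\delta$ and $\varepsilon_o$ remain fixed until the end of Section 6.

## 5. A reverse Hölder inequality

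**Lemma 5.1.** *If $Q(z,r)$ is admissible and $Q(z,\delta r)$ is not, then*

$$\lambda^p\le c\big(\lambda^{p-\sigma}|D^ku|^\sigma+f^p\big)_{Q(z,r)}.$$

*Proof.* Normalize by (4.2), and use $\theta_o$, $s$ and $g$ from the proof of Lemma 4.2. Thus the cylinder is $Q=B_1\times(-s,s)$. Suppose that

$$\big(|D^ku|^\sigma+f^p\big)_Q\le\mu\le1.$$

We show that $Q(0,\delta)$ is admissible if $\mu$ is small enough in terms of the data.

Choose $t_1\in(-s,-\frac s2)$ with $\|D^ku(t_1)\|_{L^\sigma(B_1)}^\sigma\le c\mu$, and let $P:=\Pi u(t_1)$. Lemmas 3.2 and 4.2 give

$$1+\|P\|\simeq\theta((0,t_1),1)\simeq\theta_o.$$

Put $y(t):=s^{-1}\int\eta\,\mathfrak b[u(t),P]\,dx$. Since $s=\theta_o^{q-1}$, Lemma 3.2 yields $y(t_1)\le c\mu^{1/\sigma}$. Likewise, Lemma 3.3 yields

$$\|u(t)-P\|_{W^{k-1,\tilde p}(B_1)}\le\varepsilon g(t)+c_\varepsilon\big(1+y(t)\big)\quad\text{for every }\varepsilon>0.$$

Let $a(t):=\|\mathbf A(\cdot,t)\|_{L^{\tilde p'}(B_1)}$. Then $a\le cg^{p-1}$. Since $(p-1)\tilde p'=\sigma$, Hölder's inequality also gives

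$$\frac1s\int_{-s}^sa\,dt\le c\big(|D^ku|^\sigma+f^\sigma\big)_Q^{\frac{p-1}\sigma}\le c\mu^{1/p'}.$$

We apply Lemma 4.1 with $\chi=\eta$. Note that $D^kP=0$. By (2.2) and the product rule, for $t\in(t_1,s)$,

$$y(t)+\frac\nu s\int_{t_1}^t\!\int\eta|D^ku|^p\le y(t_1)+c\mu+\frac cs\int_{t_1}^ta\big[\varepsilon g+c_\varepsilon(1+y)\big].$$

The number $Y:=\sup_{(t_1,s)}y$ is finite, and $s^{-1}\int_{-s}^sg^p\,dt\le c$. It follows that

$$Y+\frac\nu s\int_{t_1}^s\!\int\eta|D^ku|^p\le c\mu^{1/\sigma}+c\varepsilon+c_\varepsilon\mu^{1/p'}(1+Y).$$

For given $\varepsilon$, take $\mu$ so small that $Y$ can be absorbed and the remaining terms are at most $c\varepsilon$. We may also assume $\mu\le\varepsilon$.

By Lemma 4.3(i), $Q(0,\delta)$ is contained in $B_{1/2}\times(t_1,s)$ and has measure at least $s/c$. Since $\eta\ge1/c$ on $B_{1/2}$, we obtain $(e)_{Q(0,\delta)}\le c\varepsilon$. The choice $\varepsilon=\varepsilon_o/c$ makes $Q(0,\delta)$ admissible. ∎

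## 6. Proof of the higher integrability

We now prove Theorem 2.2. By (4.2) with $\lambda=1$, we may assume $z_o=0$ and $R=1$. Apply Lemma 4.1 with $P=0$ and a cut-off function in $B_2$, and average over one of the two times. Since $\|u\|_{W^{k,p}(B_2)}\le c(\|u\|_{L^p(B_2)}+\|D^ku\|_{L^p(B_2)})$, this gives

$$\sup_{|t|<2^{k(q+1)}}\int_{B_{3/2}}|u(\cdot,t)|^{q+1}\,dx\le c\,\mathcal E.\tag{6.1}$$

### 6.1. Stopping time argument

Let $1\le R_1<R_2\le\frac32$ and $\rho:=(R_2-R_1)/c_3$, where $c_3\ge1$ is chosen below. For $\lambda\ge1$ put

$$r_0:=\rho\,\lambda^{-\frac{(q+1-p)_+}{k(q+1)}},\qquad r_j:=\delta^jr_0,\qquad Q^j(z):=Q(z,r_j).$$

The definition of $d$ gives $r_0^n(\lambda r_0^k)^{q+1}=\rho^{n+k(q+1)}\lambda^{p/d}$. We consider levels

$$\lambda\ge\lambda_1:=\big[c_4\,\mathcal E\rho^{-n-k(q+1)}\big]^{d/p}$$

and points $z\in\overline{Q_{R_1}}$.

If $c_4$ is large, (6.1) implies $\lambda r_0^k\le\theta(z,r_0)\le2\lambda r_0^k$. Hence

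$$\tau(z,r_0)\simeq\lambda^{q+1-p}r_0^{k(q+1)}\le\rho^{k(q+1)},$$

and $Q^0(z)\subset Q_{R_2}$ if $c_3$ is large. Moreover, $\lambda^p|Q^0(z)|\ge c^{-1}c_4\mathcal E$. Increasing $c_4$, we make $Q^0(z)$ admissible and then, by Lemma 4.3(i), also $Q^1(z)$.

Let $J(z)\in\{1,2,\dots,\infty\}$ be the supremum of all $j$ such that $Q^0(z),\dots,Q^j(z)$ are admissible. These cylinders are nested, and consecutive ones have comparable measures.

### 6.2. Covering argument

The set $\{J=\infty\}$ is compact, by the continuity of $\tau$. Let $K$ be a compact subset of it, and let $j\ge1$. Choose a maximal disjoint family among the cylinders $Q^j(z)$, $z\in K$, with centers $z_i$. By Lemma 4.3(ii), the admissible cylinders $Q^{j-1}(z_i)$ cover $K$. Thus

$$\iint_Ke\le c\lambda^p\Big|\bigcup_iQ^j(z_i)\Big|.$$

The diameters tend to zero uniformly as $j\to\infty$, so $\iint_Ke\le c\lambda^p|K|$. Since $K$ was arbitrary,

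$$e\le c\lambda^p\quad\text{a.e. on }\{J=\infty\}.\tag{6.2}$$

Next, for $j=1,2,\dots$ in turn, choose a maximal family of cylinders $Q^j(z)$ with $J(z)=j$ that are disjoint from each other and from those chosen before. Each family is finite. Denote all chosen cylinders by $S_i=Q^{j_i}(z_i)$.

If $J(z)=j<\infty$, then $Q^j(z)$ meets some $S_i$ with $j_i\le j$. Hence $Q^{j_i}(z)$ meets $S_i$, and Lemma 4.3(ii) gives $z\in Q^{j_i-1}(z_i)$. Consequently

$$\iint_{\{J<\infty\}}e\le c\lambda^p\sum_i|S_i|.\tag{6.3}$$

### 6.3. Estimate on upper level sets

Write $w:=|D^ku|$. Lemma 5.1 applies to each $S_i$. For large $c_5$, the contributions of the sets $\{w\le\lambda/c_5\}$ and $\{f\le\lambda/c_5\}$ can be absorbed. This gives

$$\lambda^p|S_i|\le c\iint_{S_i\cap\{w>\lambda/c_5\}}\lambda^{p-\sigma}w^\sigma+c\iint_{S_i\cap\{f>\lambda/c_5\}}f^p.$$

We sum over $i$, use (6.2) and (6.3), and replace $\lambda$ by $c_5\lambda$. On the set where $w>\lambda$ and $e\le c\lambda^p$, we use $w^p\le c\lambda^{p-\sigma}w^\sigma$. For all $\lambda\ge\lambda_1$ we obtain

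$$\iint_{Q_{R_1}\cap\{w>\lambda\}}w^p\le c\iint_{Q_{R_2}\cap\{w>\lambda\}}\lambda^{p-\sigma}w^\sigma+c\iint_{Q_{R_2}\cap\{f>\lambda\}}f^p.\tag{6.4}$$

### 6.4. The final estimate

For $M>0$ and $\varepsilon\in(0,1]$, put $\phi(r):=\iint_{Q_r}w^p\min\{w,M\}^{\varepsilon p}$. Multiply (6.4) by $\varepsilon p\lambda^{\varepsilon p-1}$ and integrate over $(\lambda_1,M)$. Fubini's theorem gives

$$\phi(R_1)\le\frac{c\,\varepsilon p}{p-\sigma}\phi(R_2)+\lambda_1^{\varepsilon p}\iint_{Q_2}w^p+c\iint_{Q_2}f^{p(1+\varepsilon)}.$$

This is trivially true if $M\le\lambda_1$. Choose $\varepsilon_*$ so that the first coefficient is at most $\frac12$. Since

$$\lambda_1^{\varepsilon p}\le c\,\mathcal E^{\varepsilon d}(R_2-R_1)^{-d(n+k(q+1))},$$

Lemma 3.1 applies on $[1,\frac32]$. Letting $M\to\infty$ proves (2.5), and with it Theorem 2.2. ∎

## 7. A counterexample for systems of high order

In this section $n=4$, $p=2$ and $q=1/m<1$. We put $\kappa:=\lceil\frac m{m-1}\rceil$, so that $\kappa(1-q)\ge1$. Since $k\ge3\kappa+5$, there is an even integer $\gamma$ with

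$$3\kappa<\gamma\le k-3.$$

We identify $\mathbb C$ with $\mathbb R^2$, so that $a\cdot b=\operatorname{Re}(a\bar b)$. The letter $\delta$ now denotes a small free parameter. Constants $C$, including those in $O(\cdot)$, depend only on $k$ and $m$. Constants $C_\delta$ may also depend on $\delta$.

### 7.1. Two lemmas on the divergence

**Lemma 7.1.** *Let $A:=\{\frac14<|x|<1\}$, and let $g\in L^1(A,\mathbb C)$ be orthogonal to all polynomials of degree less than $k$. There is a field $G\in C^1(\mathbb R^4)$, vanishing outside $A$, such that $\|G\|_{C^1}\le C\|g\|_{L^1}$ and $\int G\cdot D^k\varphi=\int g\cdot\varphi$ for all smooth $\varphi$.*

*Proof.* Nečas' inequality [27] (see also [3]) states that

$$\|v\|_{H^s(A)}\le C_s\big(\|Dv\|_{H^{s-1}(A)}+\|v\|_{H^{s-1}(A)}\big)\quad\text{for every integer }s.$$

Iteration and the usual compactness argument give

$$\inf_{\deg P<k}\|\varphi-P\|_{H^{k-4}(A)}\le C\|D^k\varphi\|_{H^{-4}(A)}.$$

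Since $k\ge7$, we have $H^{k-4}(A)\subset L^\infty(A)$. So $D^k\varphi\mapsto\int g\cdot\varphi$ is a functional of norm at most $C\|g\|_{L^1}$ on a subspace of $H^{-4}(A)$. By the Hahn–Banach theorem it is represented by some $G\in H^4_0(A)$. The extension of $G$ by zero lies in $H^4(\mathbb R^4)\subset C^1(\mathbb R^4)$. ∎

The second lemma will turn a dissipation that is positive on average into one that is positive pointwise.

**Lemma 7.2.** *Let $0<\delta<1$ and $V_*:=|x|^{k-2+\delta+\mathrm i}$. Suppose that the real function $H\in C^1(B_{2R}\setminus\{0\})$ satisfies*

$$|H|+|x||DH|\le C_o|x|^{2\delta-4},\qquad\Big|\int_{B_r}H\Big|\le C_or^{2\delta}\quad\text{for }r<2R.$$

*Then there is a field $G_*$ supported in $B_{2R}$ such that $|G_*|\le CC_o|x|^{\delta-2}$, $\int G_*\cdot D^k\varphi=0$ for all smooth $\varphi$, and $G_*\cdot D^kV_*=H$ in $B_R\setminus\{0\}$.*

*Proof.* Write $x=r\vartheta$ with $\vartheta\in S^3$. Let $w(r,\cdot)$ be the solution with mean zero of $\Delta_\vartheta w=H(r\,\cdot)-(H(r\,\cdot))_{S^3}$. The field

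$$b:=\frac{\vartheta}{2\pi^2r^3}\int_{B_r}H+r\nabla_\vartheta w$$

satisfies $\operatorname{div}b=H$. Elliptic estimates on $S^3$, applied to $w$ and $\partial_rw$, give $|b|+r|Db|\le CC_or^{2\delta-3}$. We multiply $b$ by a cut-off function that equals one on $B_R$ and has support in $B_{2R}$.

Let $\beta:=k-2+\delta+\mathrm i$. Consider a unit vector $\xi=\xi_1\vartheta+\xi_2\vartheta^\perp$, where $\vartheta^\perp$ is a unit vector orthogonal to $\vartheta$. Direct computation gives

$$D^kV_*[\xi,\vartheta,\vartheta,\dots,\vartheta]=\xi_1\,\beta(\beta-1)(\beta-2)\cdots(\beta-k+1)\,r^{\beta-k},$$

$$D^kV_*[\xi,\vartheta^\perp,\vartheta,\dots,\vartheta]=\xi_2\,\beta(\beta-2)\cdots(\beta-k+1)\,r^{\beta-k}.$$

Each factor $\beta-j$ has modulus at least one. So if $\phi_\alpha$ denote the real entries of $D^{k-1}V_*$, then

$$\mathcal N:=\sum_\alpha D\phi_\alpha\otimes D\phi_\alpha\ge C^{-1}r^{2\delta-4}\,\mathrm{Id}.$$

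Put $\Lambda_\alpha:=\mathcal N^{-1}D\phi_\alpha$ and $\Psi_\alpha:=\frac13(b\otimes\Lambda_\alpha-\Lambda_\alpha\otimes b)$. Since $\sum_\alpha\Lambda_\alpha\otimes D\phi_\alpha=\mathrm{Id}$, we have $\sum_\alpha\Psi_\alpha D\phi_\alpha=b$. Also $|\Psi_\alpha|+r|D\Psi_\alpha|\le CC_or^{\delta-1}$, so $\Psi_\alpha\in W^{1,1}(\mathbb R^4)$.

Define the entry of $G_*$ that multiplies $\partial_j\phi_\alpha$ to be $\sum_i\partial_i\Psi_\alpha^{ij}$. The antisymmetry of $\Psi_\alpha$ gives both $\int G_*\cdot D^k\varphi=0$ and $G_*\cdot D^kV_*=\operatorname{div}b$. ∎

### 7.2. A solution with one singular point

**Lemma 7.3.** *For every sufficiently small $\delta>0$ there are a radius $R>0$, a bounded continuous map $u:\mathbb R^4\times\mathbb R\to\mathbb R^8$ with $\sup_t\|u(\cdot,t)\|_{W^{k,2}}<\infty$, and a field $G$, with the following properties. Both $u$ and $G$ vanish for $|x|\ge1$, and (2.3) holds on $\mathbb R^4\times\mathbb R$ with $G$ in place of $\mathbf A$. The fields $D^ku$ and $G$ are bounded for $|x|\ge R$, and*

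$$|D^ku|+|G|\le C|x|^{\delta-2},\qquad G\cdot D^ku=\pi^{-2}|x|^{2\delta-4}\quad\text{for }0<|x|<R.\tag{7.1}$$

The essential point is that $C$ does not depend on $\delta$.

*Proof.* **Step 1: The weight.** With $\zeta:=x_1+\mathrm ix_2$, let

$$\Gamma:=x_4|x|^2-\delta x_3^3,\qquad\varrho:=\big(\Gamma^{2\kappa}+|x|^{2\gamma}\big)^{\frac{q-1}2},$$

$$P_1:=\zeta^{k-3}x_3,\qquad P_2:=\delta^{-1}\zeta^{k-3}x_4,\qquad Y:=\zeta^{k-3}\frac{x_3^3}{|x|^2},\qquad W:=P_2-Y.$$

The last four functions are homogeneous of degree $k-2$. The function $W=\delta^{-1}\zeta^{k-3}\Gamma|x|^{-2}$ vanishes on the cone $\{\Gamma=0\}$.

Put $r_l:=2^{-l}$ and $S_l:=\{r_{l+1}\le|x|<r_l\}$. Fix a smooth radial function $0\le\psi\le1$, supported in the interior of $S_0$, with $\psi=1$ for $0.6\le|x|\le0.9$. On $S_0$ consider the probability measures

$$d\mu_l:=M_l^{-1}\varrho(r_ly)\,dy,\qquad M_l:=\int_{S_0}\varrho(r_ly)\,dy.$$

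Note that $M_l\le M_{l+1}\le2^\gamma M_l$. We claim that $\omega_l:=\int|W|\,d\mu_l\to0$ and that, for all $l\ge l_o(\delta)$ and $a\in\mathbb C^2$,

$$\int\psi\,|a_1P_1+a_2P_2|^2\,d\mu_l\ge C^{-1}|a|^2,\qquad\int\big(|P_1|^2+|P_2|^2\big)\,d\mu_l\le C.\tag{7.2}$$

Write $y=(y',y_4)$. The cone is a graph $y_4=\xi(y')$ with $|\xi(y')|\le\delta|y'|$, and

$$\Gamma=(y_4-\xi)\big(y_4^2+y_4\xi+\xi^2+|y'|^2\big).$$

Hence, uniformly in $\delta$, the density of $\mu_l$ is comparable to a multiple of

$$\big(|y_4-\xi(y')|+\epsilon_l\big)^{-\kappa(1-q)},\qquad\epsilon_l:=r_l^{(\gamma-3\kappa)/\kappa}\to0.$$

The integral of this function over $S_0$ is comparable to $\int_0^1(s+\epsilon_l)^{-\kappa(1-q)}\,ds$. This tends to infinity, because $\kappa(1-q)\ge1$. Therefore every weak limit of the $\mu_l$ is carried by the cone. It also dominates $C^{-1}$ times the Lebesgue measure on $D:=\{0.6<|y'|<0.8\}$, lifted to the graph.

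On the cone, $W=0$ and $P_2=Y$. Over $D$ we have $\psi=1$ on the graph. As $\delta\to0$, the restrictions of $P_1$ and $Y$ to the graph converge uniformly on $D$ to the linearly independent functions $\zeta^{k-3}y_3$ and $\zeta^{k-3}y_3^3|y'|^{-2}$. This proves the claim for small $\delta$.

**Step 2: Rotating components.** Fix a smooth real function $\phi$, supported in $[-\frac34,\frac34]$, with $\sum_{j\in\mathbb Z}\phi(\cdot-j)^2=1$. Put

$$a_j(r):=r^\delta\phi\big(\delta\log\tfrac1r-j\big).$$

Then $\sum_ja_j^2=r^{2\delta}$, and $|r^ha_j^{(h)}|\le C\delta r^\delta$ for $1\le h\le k+1$. Let $I_j$ be the set of those $l$ for which $a_j\not\equiv0$ on $[r_{l+1},r_l]$. It consists of at most $C/\delta$ consecutive integers.

For a frequency $\tau_j>0$, put $T_{j,l}:=\tau_jr_l^{2k}M_l$. For $l\in I_j$ these numbers are comparable up to a factor $C_\delta$. Choose $\tau_j$ so that one of them equals $(\max_{l\in I_j}\omega_l)^{-1/2}$. Since $\omega_l\to0$, there is $j_o(\delta)$ such that

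$$l\ge l_o,\qquad T_{j,l}\ge\delta^{-1},\qquad T_{j,l}\,\omega_l\le\delta\qquad\text{for }j\ge j_o,\ l\in I_j.\tag{7.3}$$

From now on $j\ge j_o$. With coefficients $\alpha_{j,l},\beta_{j,l}\in\mathbb C$ to be chosen, define

$$V_j:=a_j(|x|)W+\sum_{l\in I_j}\frac{r_l^\delta}{T_{j,l}}\,\psi\Big(\frac x{r_l}\Big)\big(\alpha_{j,l}P_1+\beta_{j,l}P_2\big),\qquad s_j:=-\mathrm i\tau_j\varrho V_j.$$

For $l\in I_j$ and $h=1,2$, a change of variables gives

$$\int_{S_l}s_j\overline{P_h}\,dx=-\mathrm i\int\Big[T_{j,l}\,a_j(r_l|y|)W+r_l^\delta\psi\big(\alpha_{j,l}P_1+\beta_{j,l}P_2\big)\Big]\overline{P_h}\,d\mu_l.$$

Since $|P_h|\le\delta^{-1}$ on $S_0$, the first term contributes at most $r_l^\delta$ by (7.3). By (7.2), we can therefore choose the coefficients with $|\alpha_{j,l}|+|\beta_{j,l}|\le C$ so that

$$\int_{S_l}s_j\overline{P_1}=0,\qquad\int_{S_l}s_j\overline{P_2}=\frac{a_j(r_{l+1})-a_j(r_l)}\delta.\tag{7.4}$$

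Here we used that the last quotient is $O(r_l^\delta)$. For $l\notin I_j$, (7.4) holds trivially. The same change of variables, with (7.2) and (7.3), gives

$$\int_{S_l}|s_j|\le Cr_l^{2-k+\delta},\qquad\int_{S_l}|s_j||P_2|\le Cr_l^\delta.\tag{7.5}$$

Next, write

$$a_j(|x|)W-a_j(r_l)P_2=\big(a_j(|x|)-a_j(r_l)\big)P_2-a_j(|x|)Y.$$

The factor $\delta^{-1}$ in $P_2$ is compensated by the slow variation of $a_j$. In the sum defining $V_j$, it is compensated by $T_{j,l}^{-1}\le\delta$. Hence

$$\big|D^h\big(V_j-a_j(r_l)P_2\big)\big|\le Cr_l^{k-2+\delta-h}\quad\text{on }S_l,\quad0\le h\le k+1.\tag{7.6}$$

In particular, $|D^kV_j|+|x||D^{k+1}V_j|\le C|x|^{\delta-2}$.

**Step 3: The fluxes.** Let $\sigma_0:=c_o\psi\zeta^{k-3}x_4$, with $c_o$ chosen so that $\int\sigma_0\overline{\delta P_2}=1$. It is independent of $\delta$ and orthogonal to $P_1$. Put $\sigma_l:=r_l^{-k-2}\sigma_0(\cdot/r_l)$ and

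$$g_{j,l}:=s_j\mathbf 1_{S_l}+a_j(r_l)\sigma_l-a_j(r_{l+1})\sigma_{l+1}.$$

Then $\sum_lg_{j,l}=s_j$ and $\|g_{j,l}\|_{L^1}\le Cr_l^{2-k+\delta}$. By (7.4), $g_{j,l}$ is orthogonal to $P_1$ and $P_2$.

Moreover, $g_{j,l}$ is the product of $\zeta^{k-3}$ and a function of $(|\zeta|,x_3,x_4)$ that is odd under $(x_3,x_4)\mapsto-(x_3,x_4)$. So it is orthogonal to $\zeta^a\bar\zeta^bx_3^hx_4^{h'}$ unless $a-b=k-3$ and $h+h'$ is odd. In degrees less than $k$, only $P_1$ and $\delta P_2$ have this form. Thus $g_{j,l}$ is orthogonal to all polynomials of degree less than $k$.

We apply Lemma 7.1, rescaled to $S_l\cup S_{l+1}$, and sum over $l\in I_j$. This gives fields $G_j\in C^1$ with

$$\int G_j\cdot D^k\varphi=\int s_j\cdot\varphi\quad\text{for smooth }\varphi,\qquad|G_j|+|x||DG_j|\le C|x|^{\delta-2}.\tag{7.7}$$

Both $V_j$ and $G_j$ are supported in the closure $A_j$ of $\bigcup_{l\in I_j}(S_l\cup S_{l+1})$. For small $\delta$, the annuli $A_j$ with $j$ of equal parity are disjoint, and each $S_l$ meets at most two of the $A_j$.

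**Step 4: The mean dissipation.** Fix $l$. Let $\chi$ be a standard cut-off function that equals one on $B_{r_{l+1}}$ and is supported in $B_{r_l}$. We test (7.7) with $\varphi=\chi(V_j-a_j(r_l)P_2)$.

Since $D^kP_2=0$, (7.6) shows that the left-hand side equals

$$\int_{B_{r_{l+1}}}G_j\cdot D^kV_j+O(r_l^{2\delta}).$$

On the right-hand side, $s_j\cdot V_j=0$ pointwise, because $s_j$ is a purely imaginary multiple of $V_j$. Summing (7.4) gives $\int_{B_{r_l}}s_j\overline{P_2}=-a_j(r_l)/\delta$. Together with (7.5), this yields

$$\int_{B_{r_{l+1}}}G_j\cdot D^kV_j=\frac{a_j(r_l)^2}\delta+O(r_l^{2\delta}).$$

The error vanishes unless $\overline{S_l}$ meets $A_j$, which happens for at most two $j$. For large $l$, summation over $j\ge j_o$ therefore gives $\delta^{-1}r_l^{2\delta}+O(r_l^{2\delta})$.

On the other hand, $\int_{B_r}\pi^{-2}|x|^{2\delta-4}\,dx=\delta^{-1}r^{2\delta}$ and $\delta^{-1}(r_l^{2\delta}-r_{l+1}^{2\delta})=O(r_l^{2\delta})$. Hence

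$$H:=\pi^{-2}|x|^{2\delta-4}-\sum_{j\ge j_o}G_j\cdot D^kV_j$$

satisfies the assumptions of Lemma 7.2 with $C_o=C$, provided $R$ is small.

**Step 5: Definition of the solution.** Put $E:=|V_*|^2+\sum_{j\ge j_o}|V_j|^2$. By (7.6),

$$|D^hE|\le C_\delta|x|^{2k-4-h}\quad\text{for }0<|x|\le1,\ 0\le h\le k,$$

with a constant independent of $j_o$. Since $\gamma\le k-3$, there is $R_1\le\frac12$ such that $E\le\frac12|x|^{2\gamma}$ on $B_{2R_1}$.

Increase $j_o$ so that all $A_j$ lie in $B_{R_1}$. Then choose $R<R_1/2$ small, and take $G_*$ from Lemma 7.2. Let $\chi_o\in C_0^\infty(B_{2R_1})$ equal one on $B_{R_1}$. Define a map with values in $\mathbb R^2\times\mathbb C^3=\mathbb R^8$, and a field $G$, by

$$u:=\Big(\chi_o\Gamma^\kappa,\ \chi_o\sqrt{|x|^{2\gamma}-E},\ \chi_oV_*,\ \sum_{j\text{ even}}e^{\mathrm i\tau_jt}V_j,\ \sum_{j\text{ odd}}e^{\mathrm i\tau_jt}V_j\Big),$$

$$G:=\Big(0,\ 0,\ G_*,\ \sum_{j\text{ even}}e^{\mathrm i\tau_jt}G_j,\ \sum_{j\text{ odd}}e^{\mathrm i\tau_jt}G_j\Big).$$

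Within each sum the supports are disjoint. So $|u|$ does not depend on $t$, and $|u|^{q-1}=\varrho$ on $B_{R_1}\setminus\{0\}$.

The first three entries of $\boldsymbol u^q$ are independent of time, and they satisfy (2.3) by Lemma 7.2. For the last two entries, $\partial_t(\varrho e^{\mathrm i\tau_jt}V_j)=-e^{\mathrm i\tau_jt}s_j$, so each summand satisfies (2.3) by (7.7). The sums converge uniformly for $\boldsymbol u^q$ and in $L^2_{\rm loc}$ for $G$. Thus (2.3) holds, including across $x=0$.

The functions $\Gamma^\kappa$ and $|x|^\gamma$ are polynomials of degree less than $k$. Therefore

$$\Big|D^k\sqrt{|x|^{2\gamma}-E}\Big|\le C_\delta|x|^{k-4-\gamma}\le C_\delta|x|^{-1}.$$

This is at most $|x|^{\delta-2}$ on $B_R$ if $R$ was chosen small enough. Now (7.1) follows from (7.6), (7.7) and Lemma 7.2. Finally, $u$ is smooth for $x\ne0$, tends to zero uniformly as $x\to0$, and its spatial derivatives up to order $k$ are bounded by $C_\delta|x|^{\delta-2}$. Hence $u$ is continuous and $\sup_t\|u(\cdot,t)\|_{W^{k,2}}<\infty$. ∎

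### 7.3. Proof of Theorem 2.3

It suffices to treat $n=4$ and $N=8$, since we can add variables on which nothing depends and components that vanish.

Take $\delta_i\to0$, and let $(u_i,G^{(i)},R_i)$ be given by Lemma 7.3. Choose disjoint balls $B_{\rho_i}(x_i)\subset B_{1/2}$ and set

$$u:=\sum_i\lambda_i\rho_i^k\,u_i(y_i,t_i),\qquad G:=\sum_i\lambda_iG^{(i)}(y_i,t_i),$$

where

$$y_i:=\frac{x-x_i}{\rho_i},\qquad t_i:=\frac t{\lambda_i^{q-1}\rho_i^{k(q+1)}}.$$

We choose $\lambda_i>0$ so small that the $i$-th summand of $u$ has norm at most $2^{-i}$ in $L^\infty$ and in $L^\infty_tW^{k,2}_x$, and the $i$-th summand of $G$ has norm at most $2^{-i}$ in $L^\infty_tL^2_x$. We also require $|D^ku|+|G|\le1$ outside $U:=\bigcup_iB_{\rho_iR_i}(x_i)$. By the scaling (4.2), the pair $(u,G)$ satisfies (2.3).

Write $w:=D^ku$. From (7.1) we obtain

$$|w|\ge\pi^{-2}C^{-1}\lambda_i|y_i|^{\delta_i-2}\quad\text{on }B_{\rho_iR_i}(x_i).\tag{7.8}$$

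With $\nu:=\min\{1,\pi^{-2}C^{-2}\}$, we also obtain $G\cdot w\ge\nu|w|^2$ and $|G|\le\nu^{-1}|w|$ on $U$.

On $U$ put $b:=G-\nu w$, $F:=0$ and

$$\mathbf a:=\nu\,\mathrm{Id}+\frac{b\otimes w-w\otimes b}{|w|^2}+\frac{b\cdot w}{|w|^4}\,w\otimes w.$$

Outside $U$ put $\mathbf a:=\mathrm{Id}$ and $F:=G-w$. Then $\mathbf a$ and $F$ are bounded, $\mathbf a\xi\cdot\xi\ge\nu|\xi|^2$, and $\mathbf aD^ku+F=G$.

Given $\varepsilon>0$, choose $i$ with $(2-\delta_i)(2+\varepsilon)\ge4$. By (7.8), $D^ku(\cdot,t)\notin L^{2+\varepsilon}(B_{1/2})$ for every $t$. ∎

## 8. A counterexample in the subcritical range

*Proof of Theorem 2.4.* Let $\Omega:=(-1,2)^n$ and $K:=(0,1)^n$. The assumption on $m$ means that

$$\beta:=\frac12-\frac1{q+1}-\frac kn>0.$$

For $l\in\mathbb N$, choose an integer $M_l$ so large that the number $\sigma_l$ defined by $M_l^{-k}=4^{ql}\sigma_l^\beta$ satisfies $\sigma_l\le2^{-nl^2}$. Divide $K$ into $M_l^n$ equal cubes with centers $x_i$. Put $r_l:=\sigma_l^{1/n}/M_l$ and $S_l:=\bigcup_iB_{r_l}(x_i)$. With a fixed non-zero $\phi\in C_0^\infty(B_1,[0,1])$, let

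$$\varphi_l:=\sigma_l^{-\frac1{q+1}}\sum_i\phi\Big(\frac{x-x_i}{r_l}\Big),\qquad u_o:=\sum_l2^{-l}\varphi_l.$$

Then $\|\varphi_l\|_{L^{q+1}}=\|\phi\|_{L^{q+1}}$ and $\|D^k\varphi_l\|_{L^2}=c\,4^{-ql}$. Also $\int u_o^q\varphi_l\ge c^{-1}2^{-ql}$.

We first construct a solution with initial value $u_o$. Equip $H^{-k}(\Omega)$ with the norm dual to $\|D^k\cdot\|_{L^2}$. The functional

$$\mathcal F(w):=\frac q{q+1}\int_\Omega|u_o^q+w|^{\frac{q+1}q}\,dx,$$

set equal to $+\infty$ unless $w\in L^{(q+1)/q}$, is convex and lower semicontinuous on this space. By [14, Theorem 3.6], there is $w\in W^{1,2}(0,1;H^{-k})$ with $w(0)=0$ and $-w'\in\partial\mathcal F(w)$, along which $\mathcal F$ is continuous.

Define $u$ by $\boldsymbol u^q=u_o^q+w$. Variations in directions from $C_0^\infty(\Omega)$ show that $u=-(-\Delta)^{-k}w'\in L^2(0,1;H^k_0(\Omega))$. Weak continuity and continuity of the norm give $u\in C^0([0,1];L^{q+1}(\Omega))$. So $u$ is a weak solution, and (4.1) yields

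$$\int\boldsymbol u^q(t)\varphi_l\,dx\ge c^{-1}2^{-ql}-C4^{-ql}\quad\text{for all }t\in[0,1].\tag{8.1}$$

Here and below, $C$ is independent of $l$.

Suppose that $v:=u(\cdot,t)\in W^{k,s}(K)$ for some $t$ and some $s>2$. We may assume $s<n/k$. On each cube, split $v$ into its averaged Taylor polynomial and a remainder, and apply the Sobolev–Poincaré inequality to the remainder. Summing over the cubes gives

$$\int_{S_l}|v|\le c\,\sigma_l\|v\|_{L^1(K)}+c\,r_l^k\sigma_l^{1-\frac1s}\|D^kv\|_{L^s(K)}.$$

We have $r_l^k=4^{ql}\sigma_l^{\frac12-\frac1{q+1}}$. By Hölder's inequality,

$$\int|v|^q\varphi_l\le\sigma_l^{-\frac1{q+1}}\Big(\int_{S_l}|v|\Big)^{\frac1q}\Big(\int_K|v|^{q+1}\Big)^{1-\frac1q}\le C\Big(\sigma_l^{\frac1{q+1}}+4^{ql}\sigma_l^{\frac12-\frac1s}\Big)^{\frac1q}.$$

The right-hand side decays faster than any exponential in $l$. This contradicts (8.1). ∎
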